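\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Id}{\mathcal{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\tX}{\tilde{X}}

\begin{document}
\title{Efficient Estimation for Diffusion Processes with Nonsynchronous
Observations at Endogenous Times}
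\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
The components of a multidimensional diffusion process are observed at different stopping times.
The rule which generates the times is unknown and may depend on the unobserved part of the path.
We determine the exact local asymptotic minimax risk for the parameter of the diffusion coefficient
as the sampling frequency grows. The information is given by a variational formula over Wick
polynomials of the observed increments, and one-step estimators which use no knowledge of the rule
attain the bound. In an example with Poisson sampling, the bound lies strictly between the variances
of the quasi-maximum likelihood estimator and of the Hayashi--Yoshida estimator.

\section{Introduction}

Let $W$ be a $d$-dimensional standard Wiener process on a filtered probability space, and let $Y$ solve
\begin{equation}\label{sde}
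Y_t=Y_0+\int_0^t\mu(Y_s)ds+\int_0^tb(Y_s,\sigma)dW_s .
\end{equation}
The drift $\mu$ is unknown, and $b$ is known up to a parameter $\sigma$ in an open set
$\Lambda\subset\R^{n_1}$. At stopping times $0=\tau_0<\tau_1<\cdots$, random sets $A_j$ of components
of $Y$ are recorded. We want to estimate $\sigma$ from the records in a fixed interval $[0,T]$ when
their number is of order $n\to\infty$. The rule which produces $(\tau_j,A_j)$ is unknown. It may use
outside randomness, the value of $\sigma$, and the whole past of $Y$, including moves which are never
recorded. Such times are called {\it endogenous}.

Transaction data have both features. Different securities trade at different times, and a move of the
price is often what triggers a trade; see Renault and Werker \cite{RW} and Li et al.\ \cite{LMRZZ}.

For nonsynchronous data, Hayashi and Yoshida \cite{HY05} estimated the covariation by summing products
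of increments over overlapping intervals. Ogihara and Yoshida \cite{OY} built a Gaussian
quasi-likelihood for $d=2$ and found that its maximizer can have a much smaller variance.
Ogihara \cite{O15} then proved local asymptotic mixed normality (LAMN) and the efficiency of that
estimator, extending the theorem of Gobet \cite{Gob} for equidistant data. Both \cite{OY} and
\cite{O15} assume that the times are independent of the process. Without this assumption the
quasi-maximum likelihood estimator need not be consistent (Example \ref{ex-scalar}).

For endogenous times, the known results concern particular estimators or classes of estimators.
The Hayashi--Yoshida estimator is consistent for general stopping times \cite{HK}, and asymptotically
mixed normal for strongly predictable ones \cite{HY11}. Fukasawa \cite{Fuk} and Li et al.\ \cite{LMRZZ}
found the limit law of the realized volatility, which has an asymptotic bias. Potiron and Mykland
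\cite{PM} did the same for the Hayashi--Yoshida estimator in a two-dimensional hitting time model, and
removed the bias. For synchronous data, Duffie and Glynn \cite{DG} studied moment estimators under
state-dependent sampling intensities, and Gobet and Stazhynski \cite{GS} studied a class of parametric
estimators and its optimal variance. Lower bounds over all estimators, such as those of
\cite{Gob,O15,RSW}, concern times which do not react to the current move of the process. To our
knowledge, the best possible accuracy under an unknown endogenous rule has not been determined,
even for a scalar Wiener process.

We solve this problem in every dimension. The times are general stopping times, subject to tail bounds
and to a local law of large numbers, and they need not have an intensity. We introduce a class of
estimating functions which are martingales under every sampling rule, and we define an information
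matrix $\Gamma$ by optimizing over this class. Theorem \ref{thm-est} gives asymptotically mixed normal
estimators which have no asymptotic bias and whose variances approach $\Gamma^{-1}$.
Theorem \ref{thm-minimax}, the main result, shows that no estimator does better uniformly in a
neighbourhood of the sampling rule.

The theorem also measures the value of knowing that the times are independent of the process. Take two
independent standard Wiener processes, observed on $[0,1]$ at independent Poisson times of rate $n$.
For their covariance, $n$ times the asymptotic variance is $2.44$ for the quasi-maximum likelihood
estimator and $4$ for the Hayashi--Yoshida estimator. The best value which is stable under endogenous
perturbations of the sampling is $3.35$ (Example \ref{ex-poisson}).

Several of our tools are classical: the Hermite martingales, the optimal weighting of moment conditions
\cite{Han}, Le Cam's one-step estimator \cite{LY}, and the projection of a score on the complement of
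the nuisance scores \cite{BKRW}. We also reveal the hidden state at the ends of long blocks, as Gloter
and Gobet \cite{GG} do for integrated diffusions. The new step is the construction of a least favourable
sampling rule. It imitates the given rule, but inserts a short independent stretch of time before each
record, and it occasionally falls silent. The silences force the efficient score to be made of entire
solutions of the backward heat equation. The insertions make the model regular and can be averaged out
exactly. This turns the efficient score into one of our estimating functions.

Section 2 constructs the estimating functions. Section 3 introduces the limit of the observation times
and the information. Section 4 states the main theorems. Section 5 gives a sufficient condition for the
assumptions on the times, and examples. The proofs are in Section 6.

\section{Construction of estimating functions}

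We write $[d]=\{1,\dots,d\}$, $A^\star$ for the transpose of $A$, $\Id$ for a unit matrix, and $|A|_1$
for the sum of the absolute values of the entries of $A$. Inequalities between symmetric matrices are
inequalities between quadratic forms. For a symmetric $d\times d$ matrix $\sC$, put
\[
\sC:\nabla^2=\sum_{k,l}\sC^{kl}\partial_k\partial_l,\qquad \sH_{\sC}=\exp(-\tfrac12\sC:\nabla^2).
\]
Thus $\sH_{\sC}x^p$ is the Hermite polynomial with multi-index $p$ and covariance $\sC$. The letter $C$
denotes constants which may change from line to line. We fix $\sigma_*\in\Lambda$.

\begin{description}
\item{[$A1$]} The functions $\mu:\R^d\to\R^d$ and $b:\R^d\times\Lambda\to\R^d\otimes\R^d$ are smooth.
They and all their derivatives are bounded. The matrix $\Sigma=bb^\star$ is uniformly positive definite,
and $Y_0$ is a fixed point.
\end{description}

For each $n$ we are given a filtration $(\F_t)_{t\ge0}$ with a Wiener process $W$, and the solution
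$Y=Y^n$ of (\ref{sde}) with parameter $\sigma_n$, where $\sqrt n(\sigma_n-\sigma_*)$ is bounded.
We are also given stopping times $0=\tau_0<\tau_1<\cdots\to\infty$ and $\F_{\tau_j}$-measurable nonempty
sets $A_j\subset[d]$, with $A_0=[d]$. The data are the {\it records}
$(\tau_j,A_j,(Y^k_{\tau_j})_{k\in A_j})$ with $\tau_j\le T$. We denote by $Y^*$ a solution with
parameter $\sigma_*$. Put
\[
e_j=(\Delta_j,A_j,x_j)=\big(n(\tau_j-\tau_{j-1}),\,A_j,\,\sqrt n(Y_{\tau_j}-Y_{\tau_{j-1}})\big)\quad(j\ge1),
\qquad e_j=(0,[d],0)\quad(j\le0).
\]

The following notation applies to any two-sided sequence of such triples. Let
\[
j^+=\min\{i>j;\,A_{j+1}\cup\dots\cup A_i=[d]\},\qquad j^-=\max\{i<j;\,A_{i+1}\cup\dots\cup A_j=[d]\}.
\]
Let $j^{+r}$ and $j^{-r}$ be the $r$-fold iterates, and $J_r(j)=\{i;\,j^{-r}<i\le j^{+r}\}$.
Let $\underline j(k)$ be the last $i\le j$ with $k\in A_i$, and $\overline j(k)$ the first such $i>j$. Define
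\[
\xi_j^k=\sum_{\underline j(k)<i\le j}x_i^k,\qquad
Z_j^k=\sum_{\underline j(k)<i\le\overline j(k)}x_i^k,\qquad
u_j^k=\sum_{j<i\le\overline j(k)}\Delta_i,\qquad u_j^{kl}=u_j^k\wedge u_j^l .
\]
So $Z_j^k$ is the observed increment of component $k$ over its observation interval which contains
$\tau_j$, and $u_j^k$ is the remaining length of that interval. The part $\xi_j^k$ of $Z_j^k$ which
precedes $\tau_j$ is hidden, but it is zero for $k\in A_j$. What is learned at the $j$-th record is
\[
o_j=(\Delta_j,A_j,z_j),\qquad z_j^k=Z_{j-1}^k1_{\{k\in A_j\}}.
\]
Note that $\xi_j=\xi_{j-1}+x_j-z_j$.

\begin{description}
\item{[$A2$]} For every $q>0$ there is $C_q$ such that
$E[(j^+-j+n(\tau_{j^+}-\tau_j))^q\,|\,\F_{\tau_j}]\le C_q$ for all $n$ and $j\ge0$.
\end{description}

For a symmetric matrix $S$ and a polynomial $g$ on $\R^d$, define the observable Wick polynomial
\[
\W_j^S[g]=(\sH_{\sC_j}g)(Z_j),\qquad \sC_j^{kl}=S^{kl}u_j^{kl}.
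\]
For $s\ge0$, define $\W_j^S[g](s)$ in the same way, with $\sC_j^{kl}$ replaced by
$S^{kl}(s\wedge u_j^{kl})$ and $Z_j^k$ replaced by
$\xi_j^k+\sqrt n(Y^k_{\tau_j+(s\wedge u_j^k)/n}-Y^k_{\tau_j})$. This process starts at $g(\xi_j)$ and ends
at $\W_j^S[g]$.

\begin{proposition}\label{prop-ito}
Let $S$ and $g$ be $\F_{\tau_j}$-measurable. With $t=\tau_j+s/n$,
\begin{equation}\label{ito}
\begin{split}
d\W_j^S[g](s)={}&\sum_k1_{\{s<u_j^k\}}\W_j^S[\partial_kg](s)\sqrt n\,dY_t^k\\
&+\frac12\sum_{k,l}1_{\{s<u_j^{kl}\}}\W_j^S[\partial_k\partial_lg](s)\big(\Sigma^{kl}(Y_t,\sigma_n)-S^{kl}\big)ds .
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
The $u_j^k$ are stopping times in the time scale $s$. Apply It\^o's formula, using that the derivative of
$\sH_{\sC}$ in a direction $\sC'$ is $-\frac12(\sC':\nabla^2)\sH_{\sC}$.
\end{proof}

A {\it kernel} $U$ is a sequence of polynomials
\[
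U_j(x)=\sum_pc_p(o_{j-r},\dots,o_j)\,x^p
\]
such that $U_j$ vanishes on the subspace $\{x;\,x^k=0\text{ for all }k\in A_j\}$. Here $r$ is fixed, the
sum is finite, and the functions $c_p$ are bounded, continuous and independent of $j$. The estimating
function of $U$ is $\psi_j=\W_j^{\Sigma}[U_j]$. We have $U_j(\xi_j)=0$. So if $Y$ is a Wiener process
with covariance $\Sigma$, then $E[\psi_j|\F_{\tau_j}]=0$ for every sampling rule satisfying $[A2]$.
The simplest kernels are
\[
U_j^k(x)=1_{\{k\in A_j\}}x^k,\qquad U_j^{kl}(x)=1_{\{A_j\cap\{k,l\}\ne\emptyset\}}x^kx^l .
\]
The kernel $U^{kl}$ counts each pair of overlapping intervals once, and gives the Hayashi--Yoshida estimator.

Write $\psi_{j;k}=\W_j^\Sigma[\partial_kU_j]$, and similarly $\psi_{j;kl}$ and $\psi_{j;kli}$.
For a column vector of kernels and $\Sigma=\Sigma(y,\sigma)$, we shall use the observable quantities
\begin{align*}
\sv_j&=\psi_j\psi_j^\star+\sum_{i;\,i<j<i^+}(\psi_i\psi_j^\star+\psi_j\psi_i^\star),\qquad
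\sg_j=\frac12\sum_{k,l}u_j^{kl}\psi_{j;kl}\,\partial_\sigma\Sigma^{kl},\qquad
\phi_j=(u_j^k\psi_{j;k})_{k\in[d]},\\
\beta_j&=\frac12\sum_{k,l,a}\partial_{y^a}\Sigma^{kl}\Big\{u_j^{kl}\psi_{j;kl}\hat Z_j^a
-\sum_i\Sigma^{ia}\psi_{j;kli}\int_0^{u_j^i}(s\wedge u_j^{kl})ds\Big\}.
\end{align*}
Here $\hat Z_j^a$ is the rescaled increment of component $a$ from the record $\underline j(a)$ to its first
record after $j^+$. The matrix $\sg_j=-\partial_\sigma\psi_j$ has $n_1$ columns, and $\phi_j$ has $d$ columns.
The term $\phi_j$ measures the sensitivity to the drift. The term $\beta_j$ corrects for the variation of
$\Sigma(Y_t,\sigma)$ between records, which is not negligible under endogenous sampling.

\section{The limit of the observation times and the information}

\subsection{A convergence condition for the observation times}

A function $f$ of a sequence $(e_i)$ is called {\it local} if, for some $r$, it depends only on
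$(e_i)_{i\in J_r(0)}$, it is continuous when the sets $A_i$ are held fixed, and
\[
|f|\le C\Big(\sum_{i\in J_r(0)}(1+\Delta_i+|x_i|)\Big)^C .
\]
We write $f_j$ for its value at the sequence shifted by $j$. For fixed $(y,\sigma)$, the entries of
$\psi_0,\sv_0,\sg_0,\phi_0$ and $\beta_0$ are local.

A {\it local scheme} for a constant matrix $b$ consists of a filtration $(\G_t)_{t\ge0}$ with a standard
Wiener process $B$, stopping times $0=t_0<t_1<\cdots$, and a stationary sequence $(e_j)_{j\in\mathbb Z}$.
We require that $e_j$ be $\G_{t_{j\vee0}}$-measurable, that
$e_j=(t_j-t_{j-1},A_j,b(B_{t_j}-B_{t_{j-1}}))$ for $j\ge1$, and that $[A2]$ hold with $n=1$.
The {\it local law} of the scheme is $\nu(f)=E[f_0]/E[\Delta_1]$.

A {\it family} is a collection $\nu=(\nu_y)_{y\in\R^d}$ such that $\nu_y$ is the local law of a scheme for
$b(y,\sigma_*)$ and $y\mapsto\nu_y(f)$ is continuous for every local $f$.
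Put $M_n=\lceil\sqrt n\rceil$, $h=T/M_n$ and $\mathcal I_i=\{j;\,(i-1)h<\tau_j\le ih\}$.

\begin{description}
\item{[$A3$]} There is a family $\nu$ such that, for every local $f$,
\[
\max_{1\le i\le M_n}\Big|\frac1{nh}\sum_{j\in\mathcal I_i}f_j-\nu_{Y_{(i-1)h}}(f)\Big|\to^p0 .
\]
\end{description}

A sequence of parameters $\sigma_n$ and sampling rules which satisfies $[A2]$ and $[A3]$ is called a
{\it scenario} with family $\nu$. The statistician knows neither the rules nor $\nu$.

\subsection{The information}

For a kernel $U$, evaluate the quantities of Section 2 at $(y,\sigma_*)$ and put
\[
\sV_y(U)=\nu_y(\sv),\qquad\sG_y(U)=\nu_y(\sg),\qquad\Phi_y(U)=\nu_y(\phi).
\]
As we shall see, $\sV_y(U)$ is the variance of $\sum_j\psi_j$ per unit of time. We define the
{\it information} by
\begin{equation}\label{info}
v^\star\Gamma(y)v=\sup_U\big\{2\sG_y(U)v-\sV_y(U)\big\}\quad(v\in\R^{n_1}),
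\qquad\Gamma=\int_0^T\Gamma(Y_t^*)dt .
\end{equation}
The supremum is the squared norm of the linear form $U\mapsto\sG_y(U)v$ for the seminorm $\sV_y^{1/2}$.
So it is a quadratic form in $v$ when it is finite.

Fix a list of kernels as follows. It begins with the $m_0=d+d(d+1)/2$ kernels $U^k$ and $U^{kl}$. It continues
with all the kernels
\[
c(o_{j-r},\dots,o_j)\,1_{\{p^k\ge1\text{ for some }k\in A_j\}}\,x^p,
\]
where $r$ and $p$ are arbitrary and $c$ runs through a countable, uniformly dense set of continuous functions
with compact support. For $m\ge m_0$, let $\sV_y,\sG_y,\Phi_y$ be the matrices which belong to the first $m$
kernels of the list. Define
\[
\mathsf w(\sV,\sG,\Phi)=\{\mathsf Q-\mathsf Q\Phi(\Phi^\star\mathsf Q\Phi)^{-1}\Phi^\star\mathsf Q\}\sG,
\qquad\mathsf Q=(\sV+m^{-1}\Id)^{-1},
\]
and put
\[
w(y)=\mathsf w(\sV_y,\sG_y,\Phi_y),\qquad\Gamma_m(y)=w(y)^\star\sG_y,\qquad\Gamma'_m(y)=w(y)^\star\sV_yw(y).
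\]

\begin{proposition}\label{prop-info}
Assume $[A1]$ and let $\nu$ be a family.
\begin{enumerate}
\item The function $w$ is well defined and continuous, and $w(y)^\star\Phi_y=0$.
\item $v^\star\Gamma_m(y)v>0$ whenever $\partial_\sigma\Sigma(y,\sigma_*)v\ne0$.
\item $\Gamma_m(y)$ increases to $\Gamma(y)$ as $m\to\infty$, and
$0\le\Gamma_m(y)-\Gamma'_m(y)\le\Gamma(y)-\Gamma_m(y)$.
\end{enumerate}
\end{proposition}

\section{Asymptotic properties of the estimator and the minimax bound}

We use the following identifiability condition.

\begin{description}
\item{[$H$]} Almost surely, $\int_0^T|\partial_\sigma\Sigma(Y_t^*,\sigma_*)v|^2dt>0$ for all $v\ne0$.
There is an estimator $\tilde\sigma_n$ such that $\sqrt n(\tilde\sigma_n-\sigma_n)$ is tight in every scenario.
\end{description}

For instance, $[H]$ holds if there is $c>0$ with
$|\int_0^T(\Sigma(y_t,\sigma)-\Sigma(y_t,\sigma'))dt|\ge c|\sigma-\sigma'|$ for all paths $y$. One then fits
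$\int_0^T\Sigma\,dt$, computed along the last recorded values, to the Hayashi--Yoshida estimator. The error of
the latter is $O_p(n^{-1/2})$ by (\ref{ito}) and Lemma \ref{lem-sum} below.

Round $\tilde\sigma_n$ to the lattice $n^{-1/2}\mathbb Z^{n_1}$. Let $\bar Y_j$ be the vector of the last values
recorded at or before $\tau_j$. Compute $\psi_j,\sv_j,\sg_j,\phi_j,\beta_j$ for the first $m$ kernels at
$(y,\sigma)=(\bar Y_j,\tilde\sigma_n)$. For $j\in\mathcal I_i$ and $3\le i<M_n$, put
\[
\hat w_j=\mathsf w\Big(\frac1{nh}\sum_{j'\in\mathcal I_{i-2}}(\sv_{j'},\sg_{j'},\phi_{j'})\Big).
\]
Put $\hat w_j=0$ if this is undefined, if the sum needs records after time $(i-1)h$, or if $j$ is in none of
these sets $\mathcal I_i$. With $\hat\Gamma_n=n^{-1}\sum_j\hat w_j^\star\sg_j$, define
\[
\hat\sigma_n^m=\tilde\sigma_n+\hat\Gamma_n^{-1}\frac1n\sum_j\hat w_j^\star\big(\psi_j-n^{-1/2}\beta_j\big),
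\qquad
\hat\Xi_n^m=\hat\Gamma_n^{-1}\Big(\frac1n\sum_j\hat w_j^\star\sv_j\hat w_j\Big)(\hat\Gamma_n^{-1})^\star .
\]
If this cannot be computed from the data, let $\hat\sigma_n^m=\tilde\sigma_n$. For a path $y$, put
\[
\Xi_m(y)=\Big(\int_0^T\Gamma_m(y_t)dt\Big)^{-1}\int_0^T\Gamma'_m(y_t)dt\,\Big(\int_0^T\Gamma_m(y_t)dt\Big)^{-1}.
\]
Let $\cN$ be an $n_1$-dimensional standard normal vector independent of $Y^*$.

\begin{theorem}\label{thm-est}
Assume $[A1]$ and $[H]$, and consider any scenario.
\begin{enumerate}
\item For each $m\ge m_0$,
\[
\big(Y^n,\sqrt n(\hat\sigma_n^m-\sigma_n)\big)\to^d\big(Y^*,\Xi_m(Y^*)^{1/2}\cN\big),
\qquad\hat\Xi_n^m-\Xi_m(Y^n)\to^p0 .
\]
\item If $\Gamma(\cdot)$ is locally bounded, then $\Xi_m(Y^*)\to\Gamma^{-1}$ almost surely. Consequently
$\sqrt n(\hat\sigma_n^{m_n}-\sigma_n)\to^d\Gamma^{-1/2}\cN$ if $m_n\to\infty$ slowly enough.
\end{enumerate}
\end{theorem}

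For the lower bound, we impose a further condition on the family at which the risk is computed.

\begin{description}
\item{[$A4$]} $\Gamma(\cdot)$ is locally bounded. For every compact set $\cK\subset\R^d$ there is $a>0$ such that
each $\nu_y$, $y\in\cK$, comes from a local scheme with
$E[\exp\{a(j^+-j+t_{j^+}-t_j)\}\,|\,\G_{t_j}]\le2$ for all $j\ge0$.
\end{description}

A {\it neighbourhood} $\cU$ of $\nu$ is the set of all families $\nu'$ such that $|\nu'_y(f)-\nu_y(f)|<\epsilon$
for $y$ in a given compact set and $f$ in a given finite set of local functions. Let $\mathcal S(\cU)$ be the set
of scenarios whose family belongs to $\cU$. Let $\ell:\R^{n_1}\to[0,\infty)$ be bounded, continuous and symmetric,
with convex sublevel sets.

\begin{theorem}\label{thm-minimax}
Assume $[A1]$ and $[H]$, and let the family $\nu$ satisfy $[A4]$. Then
\[
\inf_{\cU}\ \inf_{(T_n)}\ \sup_{\mathcal S(\cU)}\ \limsup_{n\to\infty}E\big[\ell(\sqrt n(T_n-\sigma_n))\big]
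=E\big[\ell(\Gamma^{-1/2}\cN)\big],
\]
where $\cU$ runs over the neighbourhoods of $\nu$ and $(T_n)$ over all sequences of estimators. The value is
unchanged if $(T_n)$ runs only over the sequences $(\hat\sigma_n^m)_n$, $m\ge m_0$.
\end{theorem}

\begin{remark}
The lower bound holds even if $\mu$ and the centre $\nu$ are known. It uses the fact that the form of the rule is
not known. The least favourable rules are close to $\nu$ in their local statistics, but they contain rare long gaps
and rare simultaneous records.
\end{remark}

\begin{remark}
The estimators $\hat\sigma_n^m$ are the same for all scenarios. The admissible speed of $m_n$ in
Theorem \ref{thm-est} may depend on the scenario, because $[A3]$ contains no rate. Theorem \ref{thm-minimax} does
not use the sequence $m_n$.
\end{remark}

\section{A sufficient condition for the conditions on the times, and examples}

Suppose that stopping times among the $\tau_j$ cut the records into consecutive {\it cycles}.

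\begin{description}
\item{[$B$]}
\begin{enumerate}
\item Every component is recorded in every cycle.
\item The number of records, and $n$ times the time, from $\tau_j$ to the first end of a cycle after $\tau_j$ have
$\F_{\tau_j}$-conditional moments of every order bounded uniformly in $n$ and $j$.
\item Given the past at the start of a cycle, the list of its triples $e_i$ has a law $Q_y^n$ which depends only on
the current value $y$ of $Y$. Moreover, $Q^n_{y_n}\to Q_y$ weakly whenever $y_n\to y$, where $Q_y$ is the law of a
cycle with the first two properties for the process $b(y,\sigma_*)B$.
\end{enumerate}
\end{description}

\begin{proposition}\label{prop-cycle}
$[A1]$ and $[B]$ imply $[A2]$ and $[A3]$. For independent cycles with law $Q_y$, $\nu_y(f)$ is the expected sum of
$f_j$ over one cycle divided by the expected duration of a cycle.
\end{proposition}

\begin{example}[Endogenous intensities]\label{ex-int}
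Let the set $A$ be recorded with intensity $nq_A$. Here $q_A$ is a bounded continuous function of $Y_t$ and, for
every component, of the rescaled time and the rescaled hidden move since its last record. Assume that $\inf q_A>0$
for $A=A^1,\dots,A^r$, and that these sets cover $[d]$. Independent Poisson sampling is a special case.

Realize the rule by thinning a Poisson process of candidate times with rate $n\bar q$, using independent uniform
labels. Some values of the label force the record $A^i$, whatever the state is. Let the filtration contain the next
$r$ labels. Cut at the first candidate of each of the successive disjoint runs of forced records
$A^1,A^1,A^2,\dots,A^r$. Such a run erases the earlier ages and moves, so $[B]$ holds after the first cycle. This
suffices for Proposition \ref{prop-cycle}. The same runs give the exponential bound in $[A4]$.

To bound $\Gamma$, let $\dot\Sigma=\partial_\sigma\Sigma\,v$. In the local scheme, differentiate the identity
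$E\sum_{j\le N}\psi_j=0$ with respect to $\Sigma$, keeping the functions $q_A$ fixed. The Cauchy--Schwarz inequality
with the Gaussian score of the increments between candidate times gives
$v^\star\Gamma(y)v\le\frac12\bar q\,{\rm tr}((\Sigma^{-1}\dot\Sigma)^2)$. So $[A4]$ holds.
\end{example}

\begin{example}[Scalar case]\label{ex-scalar}
Let $d=1$, $\mu=0$ and $\Sigma=\sigma$, and let the pairs $(\Delta_j,x_j)$ be independent and identically distributed.
Put $\lambda=1/E[\Delta_1]$. The $\psi_j$ are martingale differences, so constant coefficients are optimal in
(\ref{info}). Hence
\[
\Gamma(y)=\lambda\sup_\psi\frac{(E[\partial_\sigma\psi])^2}{E[\psi^2]},\qquad
\psi\in{\rm span}\{(\sH_{\sigma\Delta_1}x^p)(x_1);\,p\ge1\}.
\]

For Poisson times, these polynomials are orthogonal and only $p=2$ contributes. We get
$\Gamma(y)=\lambda/(4\sigma^2)$, which the realized volatility attains. This is one half of the information which is
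available when the times are known to be independent of $Y$.

Now record $Y$ whenever it has moved by $\pm n^{-1/2}$. The polynomial of order $2k$ becomes a centred polynomial of
degree $k$ in $\Delta_1$. Since $\Delta_1$ has an exponential moment, these polynomials span a dense subspace of the
centred square integrable functions of $\Delta_1$. So $\Gamma(y)/\lambda$ is the Fisher information of the law of
$\Delta_1$, and nothing is lost by not knowing the rule. In contrast, the maximizer of the Gaussian quasi-likelihood is
the average of the $x_j^2/\Delta_j$. It converges to $E[1/\Delta_1]>1/E[\Delta_1]=\sigma$. Taking two independent
components shows that the estimator of \cite{OY} has the same defect.
\end{example}

\begin{example}[Nonsynchronous Poisson sampling]\label{ex-poisson}
Let $d=2$, $\Sigma^{11}=\Sigma^{22}=1$, $\Sigma^{12}=\sigma$ and $\sigma_*=0$. Let the components be recorded at
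independent Poisson times with rates $n\lambda_1$ and $n\lambda_2$. We show that
\begin{equation}\label{gompertz}
\Gamma(y)=\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}\int_0^\infty\frac{e^{-x}}{1+x}dx
=0.596\ldots\times\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}.
\end{equation}

Let $\Pi$ denote all the times, and let $I_j$ and $I'_j$ be the intervals of $Z_j^1$ and $Z_j^2$. For a kernel $U$, put
\[
c_j=E[\psi_{j;12}|\Pi]=E[\partial_1\partial_2U_j(\xi_j)|\Pi].
\]
It depends only on past times. Given $\Pi$, the observed increments are independent Gaussian variables, and each term
of $\psi_i$ contains a centred Hermite polynomial of the increment which starts at $t_i$. Gaussian integration by parts
therefore gives $E[\psi_iZ_j^1Z_j^2|\Pi]=1_{\{i=j\}}c_j|I_j||I'_j|$. By Bessel's inequality,
\[
\sV(U)\ge\nu(c^2|I||I'|),\qquad\text{while}\qquad\sG(U)=\nu(c|I\cap I'|).
\]
Equality holds for $U_j=c_jx^1x^2$. If component $1$ is recorded when the last record of component $2$ has age $a$, the
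best weight is
\[
\frac{E[\,|I\cap I'|\mid a]}{E[\,|I||I'|\mid a]}=\frac{\lambda_1\lambda_2}{(\lambda_1+\lambda_2)(1+\lambda_2a)} .
\]
It is a bounded limit of admissible coefficients. Integrating over $a$ and adding the symmetric term gives (\ref{gompertz}).

Constant weights give the Hayashi--Yoshida estimator, with $1/2$ in place of $0.596\ldots$ For
$\lambda_1=\lambda_2=1$, the information of \cite{OY,O15} is $\nu(|I\cap I'|^2/(|I||I'|))$, which equals
\[
2\iint_{0<s<u}\Big(s-\frac{s^2}{3u}\Big)e^{-s-u}ds\,du=\frac43(1-\log2).
\]
The reciprocals of these three informations are the values $3.35$, $4$ and $2.44$ quoted in Section 1.
\end{example}

\section{Proofs}

\subsection{Preliminary lemmas}

The first two lemmas hold under $[A1]$ and $[A2]$, and also for local schemes. Their constants depend on the sampling
rule only through the constants in $[A2]$.

\begin{lemma}\label{lem-mom}
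For each $r$, all moments of
\[
\sum_{i\in J_r(j)}\Big(1+\Delta_i+\sup_{\tau_{i-1}\le t\le\tau_i}\sqrt n|Y_t-Y_{\tau_{i-1}}|\Big)
\]
are bounded uniformly in $n$ and $j$.
\end{lemma}
\begin{proof}
Each summand has bounded moments, by $[A2]$ and the Burkholder--Davis--Gundy inequality. By $[A2]$,
$P[j^{+r}\ge j+i]\le Ci^{-q}$ for every $q$. Also $j^{-r}<j-i$ implies $(j-i)^{+r}>j$. So $P[j\pm i\in J_r(j)]$ decreases
faster than every power of $i$. Now use the Minkowski and Cauchy--Schwarz inequalities.
\end{proof}

\begin{lemma}\label{lem-sum}
Let $X_j$ be $\F_{\tau_{j^{+r}}}$-measurable, with $E[X_j|\F_{\tau_j}]=0$ and $E[X_j^4|\F_{\tau_j}]\le\bar X_j^4$. Then
\[
\Big\|\sum_{j=1}^NX_j\Big\|_2\le C\sqrt N\max_j\|\bar X_j\|_2 .
\]
\end{lemma}
\begin{proof}
Write $X_j=\sum_{i\ge1}X_{j,i}$ with $X_{j,i}=E[X_j|\F_{\tau_{j+i}}]-E[X_j|\F_{\tau_{j+i-1}}]$. This difference vanishes
unless $j^{+r}\ge j+i$. The conditional Cauchy--Schwarz inequality and $[A2]$ give $E[X_{j,i}^2]\le Ci^{-4}E[\bar X_j^2]$.
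For fixed $i$ the $X_{j,i}$ are orthogonal. Sum first over $j$ and then over $i$.
\end{proof}

The next lemma is a case of Theorem 7.4.1 of Ethier and Kurtz \cite{EK}.

\begin{lemma}\label{lem-clt}
Let $\mathsf K$ be a continuous function from $\R^d$ to the nonnegative definite matrices. Let $(\check Y^n,\mathcal M^n)$ be
locally square integrable semimartingales on $[0,T]$ whose initial values tend to $(Y_0,0)$. Suppose that their drift, and
the predictable quadratic variation of their martingale part, differ uniformly by $o_p(1)$ from
\[
\int_0^t(\mu(\check Y_s^n),0)ds\qquad\text{and}\qquad
\int_0^t{\rm diag}\big(\Sigma(\check Y_s^n,\sigma_*),\mathsf K(\check Y_s^n)\big)ds .
\]
Suppose that the largest jumps of the processes and of these characteristics tend to $0$ in $L^2$. Then
$(\check Y^n,\mathcal M_T^n)\to^d(Y^*,(\int_0^T\mathsf K(Y_t^*)dt)^{1/2}\cN)$.
\end{lemma}

For a centred stationary sequence $X$, we use the seminorm $\|X\|_*=\limsup_NN^{-1/2}\|\sum_{j=1}^NX_j\|_2$.

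\subsection{Proof of Proposition \ref{prop-info} and Theorem \ref{thm-est}}

\noindent{\bf Proof of Proposition \ref{prop-info}.}
We work in a local scheme for $\nu_y$, with $\lambda=1/E[\Delta_1]$. By Proposition \ref{prop-ito},
$E[\psi_i\psi_j]=E[\psi_i\psi_j1_{\{j<i^+\}}]$ for $i<j$. These covariances are summable by Lemma \ref{lem-mom}. Hence
\begin{equation}\label{lrv}
\sV_y(U)=\lambda\|\psi\|_*^2\ge0 .
\end{equation}

The intervals $[t_j,t_j+u_j^k)$ with $k\in A_j$ tile the time axis. So do the intervals $[t_j,t_j+u_j^{kl})$ with
$A_j\cap\{k,l\}\ne\emptyset$. By stationarity, $\Phi_y(U^k)$ is the $k$-th unit vector and
$\sG_y(U^{kl})=\partial_\sigma\Sigma^{kl}$. Clearly $\sG_y(U^k)=0$. In particular $\Phi_y$ has rank $d$, which proves 1.

The vector $\alpha=w(y)v$ maximizes
\[
2\alpha^\star\sG_yv-\alpha^\star\sV_y\alpha-|\alpha|^2/m\qquad\text{subject to}\qquad\alpha^\star\Phi_y=0,
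\]
and the maximum is $v^\star\Gamma_m(y)v$. For a kernel $U$, put $U'=U-\sum_k\Phi_y(U)_kU^k$. Then $\Phi_y(U')=0$ and
$\sG_y(U')=\sG_y(U)$. Taking a small multiple of $(U^{kl})'$ proves 2.

The sum of the first $N$ estimating functions of $U^k$ equals $(bB_{t_{N^+}})^k$ up to a term bounded in $L^2$. By
(\ref{ito}), for $1\le j\le N$ the covariance of this variable with the estimating function $\psi_j$ of $U$ is
\[
E\sum_l\Sigma^{lk}\int_0^{u_j^l}\W_j^\Sigma[\partial_lU_j](s)ds=E[(\phi_j\Sigma)_k].
\]
The equality holds because the integrand is a martingale. Therefore
$\sV_y(U')=\sV_y(U)-\Phi_y(U)\Sigma\Phi_y(U)^\star\le\sV_y(U)$, and the constraint does not change the supremum in
(\ref{info}). By dominated convergence, the supremum can also be restricted to the span of our list. So
$\Gamma_m\uparrow\Gamma$. Finally, $\Gamma_m-\Gamma'_m=w^\star w/m\ge0$, and $2\Gamma_m-\Gamma'_m\le\Gamma$ by (\ref{info}).
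\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-est}.}
{\it Step 1: reductions.} With probability close to one, the rounded $\tilde\sigma_n$ takes one of a bounded number of
nonrandom values. So we replace it by a nonrandom $\sigma'_n$ such that $\mathsf d_n=\sqrt n(\sigma_n-\sigma'_n)$ is bounded.
This is legitimate because the leading term obtained below does not depend on $\sigma'_n$. The weight $\hat w_j$ is now
$\F_{\tau_j}$-measurable. Put $w_j=w(Y_{(i-1)h})$ for $j\in\mathcal I_i$ and $3\le i<M_n$, and $w_j=0$ otherwise.

By $[A3]$, there are $O_p(n)$ records in $[0,T]$. By Lemma \ref{lem-mom}, the maximum of any local function over these
records is $O_p(n^\epsilon)$ for each $\epsilon>0$. So, with probability tending to one, no weight is discarded for lack
of data. Each entry of $(\sv_j,\sg_j,\phi_j)$ is a finite sum of local functions multiplied by smooth functions of
$(\bar Y_j,\sigma'_n)$. Hence $[A3]$ gives
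\begin{equation}\label{lln}
\max_i\Big|\frac1{nh}\sum_{j\in\mathcal I_i}(\sv_j,\sg_j,\phi_j)-(\sV_y,\sG_y,\Phi_y)\big|_{y=Y_{(i-1)h}}\Big|\to^p0,
\qquad\max_j|\hat w_j-w_j|\to^p0 .
\end{equation}
Thus $\hat\Gamma_n-\int_0^T\Gamma_m(Y_t)dt\to^p0$. Since $Y^n\to^dY^*$, the inverse of this integral is tight by $[H]$ and
Proposition \ref{prop-info}. The assertion on $\hat\Xi_n^m$ follows. By a truncation which matters only on an event of small
probability, we may assume that the weights are bounded and vanish for $j>Cn$.

\smallskip
{\it Step 2: the bias.} Consider $\F_{\tau_{j^{+2}}}$-measurable variables $X_j,X'_j$ with bounded moments. Write
$X_j\approx X'_j$ if $E[X_j-X'_j|\F_{\tau_j}]=O(n^{-1/2})$ in $L^2$, uniformly in $j$. By Lemma \ref{lem-sum}, the sum of the
$X_j-X'_j$ with bounded $\F_{\tau_j}$-measurable weights is then $o_p(n)$.

Let $S=\Sigma(\bar Y_j,\sigma'_n)$. Formula (\ref{ito}) gives $\psi_j=\mathsf m_j+n^{-1/2}\mathsf a_j$, where $\mathsf m_j$ is
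a stochastic integral over $[\tau_j,\tau_{j^+}]$ and
\[
\mathsf a_j=\sum_k\int_0^{u_j^k}\psi_{j;k}(s)\mu^k(Y_t)ds
+\frac12\sum_{k,l}\int_0^{u_j^{kl}}\psi_{j;kl}(s)\sqrt n\big(\Sigma^{kl}(Y_t,\sigma_n)-S^{kl}\big)ds .
\]
With $\hat Z(s)=\sqrt n(Y_t-\bar Y_j)$, Taylor's formula at $(\bar Y_j,\sigma'_n)$ yields
\[
\sqrt n(\Sigma(Y_t,\sigma_n)-S)=\partial_\sigma\Sigma\,\mathsf d_n+\sum_a\partial_{y^a}\Sigma\,\hat Z^a(s)
+O\big(n^{-1/2}(1+|\hat Z(s)|^2)\big).
\]

By (\ref{ito}), each of $\psi_{j;k}(s)$, $\psi_{j;kl}(s)$ and $\psi_{j;kli}(s)$ is a martingale up to a drift of order $n^{-1/2}$.
For such a process $X(s)$, integration by parts gives $\int X\,d\alpha\approx\alpha(\infty)X(\infty)$ for each of the adapted
functions
\[
\alpha(s)=s\wedge u_j^k,\qquad s\wedge u_j^{kl},\qquad\int_0^{s\wedge u_j^i}(s'\wedge u_j^{kl})ds'.
\]
Stop $\hat Z^a(s)$ at the record which defines $\hat Z_j^a$. The product $\psi_{j;kl}(s)\hat Z^a(s)$ has drift
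$\sum_iS^{ia}\psi_{j;kli}(s)1_{\{s<u_j^i\}}$, up to a term of order $n^{-1/2}$. Integrating by parts twice, we get
\[
\int_0^{u_j^{kl}}\psi_{j;kl}(s)\hat Z^a(s)ds\approx
u_j^{kl}\psi_{j;kl}\hat Z_j^a-\sum_iS^{ia}\psi_{j;kli}\int_0^{u_j^i}(s\wedge u_j^{kl})ds .
\]
Lemma \ref{lem-mom} controls all the remainders. We have shown that
$\mathsf a_j\approx\phi_j\mu(\bar Y_j)+\sg_j\mathsf d_n+\beta_j$.

By (\ref{lln}) and $w^\star\Phi=0$, we have $n^{-1}\sum_j\hat w_j^\star\phi_j\mu(\bar Y_j)\to^p0$. Therefore
\[
\sqrt n(\hat\sigma_n^m-\sigma_n)=\hat\Gamma_n^{-1}n^{-1/2}\sum_j\hat w_j^\star\mathsf m_j+o_p(1).
\]
Replacing $\sigma'_n$ by $\sigma_n$ changes $\mathsf m_j$ by $O(n^{-1/2})$ in $L^4$, so Lemma \ref{lem-sum} allows this
replacement. The same lemma, with the weights $(\hat w_j-w_j)1_{\{|\hat w_j-w_j|\le\epsilon\}}$, allows us to replace
$\hat w_j$ by $w_j$. The resulting sum does not depend on $\sigma'_n$.

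\smallskip
{\it Step 3: the martingale.} Let $\mathcal M_t^n$ be $n^{-1/2}\sum_jw_j^\star\mathsf m_j$, with the stochastic integrals stopped
at $t$. For $i\le j$, the bracket $\langle\mathsf m_i,\mathsf m_j\rangle$ vanishes unless $j<i^+$, and
$\mathsf m_i\mathsf m_j^\star-\langle\mathsf m_i,\mathsf m_j\rangle$ is centred given $\F_{\tau_j}$. Hence
\[
\langle\mathsf m_j\rangle+\sum_{i<j}\big(\langle\mathsf m_i,\mathsf m_j\rangle+\langle\mathsf m_j,\mathsf m_i\rangle\big)\approx\sv_j .
\]
As in Step 2, we also have $\sqrt n\langle\mathsf m_j,Y\rangle\approx\phi_jS$. The integrals which are running at time $t$, or
at one of the $M_n$ times $ih$, contribute $O_p(n^{-1/2+\epsilon})$ to the brackets of $\mathcal M^n$. So (\ref{lln}) gives
\[
\langle\mathcal M^n\rangle_t-\int_0^t\Gamma'_m(Y_s)ds\to^p0,\qquad\langle\mathcal M^n,Y\rangle_t\to^p0 .
\]
The convergence is uniform in $t$, by monotonicity and the Kunita--Watanabe inequality. Lemma \ref{lem-clt} proves 1.
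Assertion 2 follows from Proposition \ref{prop-info}, dominated convergence and a diagonal argument. \qed

\subsection{Proof of Proposition \ref{prop-cycle}}

Condition $[A2]$ is immediate. Independent cycles with law $Q_y$ give a local scheme: draw the past up to record $0$ from
the stationary law of this regenerative sequence, and then continue with the rule of the cycle. Its local law is the
stated ratio.

Let $F_c$ be the sum of $f_j$ over the $c$-th cycle. For some $r$, it is a continuous function of the cycles $c-r,\dots,c+r$,
and it has bounded moments. Its conditional mean at the start of cycle $c-r$ is a function $\bar F_n$ of the value $y_{c-r}$
of $Y$ at that time. By $[B]$ and uniform integrability, $\bar F_n(y_n)\to\bar F(y)$ whenever $y_n\to y$, where $\bar F(y)$ is
the mean for independent cycles. So $\bar F$ is continuous and the convergence is locally uniform.

The sequence $F_c-\bar F_n(y_{c-r})$ is a sum of $2r+1$ martingale difference sequences. By Burkholder's inequality with a
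large exponent, the probability that
\[
\Big|\sum_{c_1<c\le c_2}\big(F_c-\bar F_n(y_{c-r})\big)\Big|\le n^{1/8}(c_2-c_1)^{1/2}\quad\text{for all }r<c_1<c_2\le n^2
\]
tends to one. Each single cycle contributes $O_p(n^{1/8})$, uniformly in $c\le n^2$. Apply this first to $f=\Delta_0$, and
write $\bar s(y)>0$ for the mean duration. Uniformly in $i$, the interval $((i-1)h,ih]$ then contains
$nh(1+o_p(1))/\bar s(Y_{(i-1)h})$ cycles. Applying it to a general $f$ gives $[A3]$. \qed

\subsection{Kernels made of entire functions}

In this subsection and the next, we fix a closed ball $\cK$, a point $y_0\in\cK$, a unit vector $v$, and a local scheme for
$\nu_{y_0}$ as in $[A4]$. We write $b$ and $\Sigma$ for the values at $(y_0,\sigma_*)$, and a dot for the derivative with
respect to $\sigma$ in the direction $v$. Put $\gamma=v^\star\Gamma(y_0)v$, $\lambda=\nu_{y_0}(1)$, $\W_j=\W_j^\Sigma$ and
\[
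\J_j[g]=\frac12\sum_{k,l}\dot\Sigma^{kl}u_j^{kl}\W_j[\partial_k\partial_lg].
\]
So $-\J_j[g]$ is the derivative of $\W_j^\Sigma[g]$ in the direction $\dot\Sigma$. Constants may depend on $\cK$, but not on
$y_0$ or $v$.

For $\rho>0$ and an entire function $g$ on $\R^d$, put $\|g\|_x=\sum_p\rho^{-|p|}|\partial^pg(x)|$. The power series give
\begin{equation}\label{norms}
\|g\|_x\le e^{\rho|x-x'|_1}\|g\|_{x'},\qquad\|\partial_kg\|_x\le\rho\|g\|_x,\qquad
\|\sH_{\sC}g\|_x\le e^{\rho^2|\sC|_1/2}\|g\|_x .
\end{equation}
So $\W_j[g](s)$ is defined whenever these norms are finite, and $\sup_s|\W_j[g](s)|\le\Upsilon_j\|g\|_{\xi_j}$ with
\[
\Upsilon_j=\exp\Big(\rho\sum_k\sup_{t_j\le t\le t_{j^+}}|(bB_t-bB_{t_j})^k|+\rho^2|\Sigma|_1(t_{j^+}-t_j)\Big).
\]
By $[A4]$ and Doob's inequality for exponential martingales, we can fix $\rho$ so small that $E[\Upsilon_j^8|\G_{t_j}]\le C$.
Proposition \ref{prop-ito} extends to $\G_{t_j}$-measurable functions $g$ of finite norm. Given $\G_{t_j}$, the process
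$\W_j[g](s)$ is then a martingale, and
\begin{equation}\label{wick-bound}
E[\W_j[g]\,|\,\G_{t_j}]=g(\xi_j),\qquad E[\W_j[g]^4+\J_j[g]^4\,|\,\G_{t_j}]\le C\|g\|_{\xi_j}^4 .
\end{equation}

Let $P_j$ be the projection of $\R^d$ which sets the coordinates in $A_j$ to zero. Define
\[
R_jg=g\circ P_j,\qquad\mathsf T_jg(x)=(\sH_{\Delta_j\Sigma}\,g)(x+z_j).
\]
Since $P_j\xi_j=\xi_j$, the norms of $R_jg$ and $g-R_jg$ at $\xi_j$ are at most $\|g\|_{\xi_j}$.

\begin{lemma}\label{lem-entire}
Let $U_j$ be an entire function given by a fixed measurable function of $(o_{j-r},\dots,o_j)$. Suppose that $R_jU_j=0$ and
$E[\|U_0\|_{\xi_0}^2]<\infty$. Then
\[
|E[\J_0[U_0]]|\le(\gamma/\lambda)^{1/2}\,\|(\W_j[U_j])_j\|_* .
\]
\end{lemma}
\begin{proof}
For kernels this follows from (\ref{info}) and (\ref{lrv}). By (\ref{wick-bound}) and Lemma \ref{lem-sum}, both sides are
continuous for the norm $E[\|U_0\|_{\xi_0}^2]^{1/2}$. So it suffices to approximate $U$ by kernels in this norm.

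First multiply $U_0$ by the indicator of the event
\[
\{\|U_0\|_0\le N,\ 0^-\ge-N,\ \Delta_{1-N}+\dots+\Delta_0\le N^2\}.
\]
This event depends on finitely many $o_i$, and its probability tends to one. On it $\xi_0$ has Gaussian tails. Indeed, after
a shift by $N$, each $|\xi^k|$ is bounded by $2\sup_{t\le N^2}|(bB_t)^k|$. Next truncate the Taylor series of $U_0$ at the
origin. This preserves $R_0U_0=0$, and it converges by (\ref{norms}) and dominated convergence. Finally, approximate the
finitely many bounded coefficients almost surely by uniformly bounded continuous functions.
\end{proof}

\begin{lemma}\label{lem-block}
Let $\cO$ be an event determined by finitely many $o_i$ with $i\le0$, and suppose that $P[\cO]\ge1/2$. For $0\le j\le L$, let
$\bar V_j$ be an entire function determined by $(o_1,\dots,o_j)$, with $E[\|\bar V_j\|_{\xi_j}^2|\cO]<\infty$. Suppose that
\begin{equation}\label{match}
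R_j\bar V_j=R_j\mathsf T_j\bar V_{j-1}\quad\text{on }\cO\qquad(1\le j\le L).
\end{equation}
Put $a_j=\frac12E[\Delta_j(\dot\Sigma:\nabla^2\,\mathsf T_j\bar V_{j-1})(\xi_j)|\cO]$ and
$\mathsf b^2=E[\|\bar V_0\|_{\xi_0}^2+\|\bar V_L\|_{\xi_L}^2|\cO]$. Then
\[
\sum_{j=1}^La_j\le\Big(\frac\gamma\lambda\Big)^{1/2}
\Big\{\Big(\frac{L\,E[\bar V_L(\xi_L)^2|\cO]}{P[\cO]}\Big)^{1/2}+C\mathsf b\Big\}+C\mathsf b ,
\]
where $C$ does not depend on $L$ or $\cO$.
\end{lemma}
\begin{proof}
By the definitions, $Z_{j-1}=z_j+P_jZ_j$ and $\sC_{j-1}=\Delta_j\Sigma+P_j\sC_jP_j$. Therefore
$\W_{j-1}[g]=\W_j[R_j\mathsf T_jg]$. This is an identity in $\Sigma$. Differentiating it gives
\[
\J_{j-1}[g]=\J_j[R_j\mathsf T_jg]+\tfrac12\Delta_j\W_j[R_j(\dot\Sigma:\nabla^2)\mathsf T_jg].
\]
Let $\bar U_j=\bar V_j-R_j\bar V_j$. By (\ref{match}), the following sums telescope on $\cO$:
\begin{align}
\sum_{j=1}^L\W_j[\bar U_j]&=\W_L[\bar V_L]-\W_0[\bar V_0],\label{tel1}\\
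\sum_{j=1}^L\J_j[\bar U_j]&=\J_L[\bar V_L]-\J_0[\bar V_0]
+\frac12\sum_{j=1}^L\Delta_j\W_j[R_j(\dot\Sigma:\nabla^2)\mathsf T_j\bar V_{j-1}].\label{tel2}
\end{align}

We start such a block at every record. That is, let $U_j$ be the sum over $1\le i\le L$ of $1_{\cO}\bar U_i$, evaluated at the
sequence shifted by $j-i$. Lemma \ref{lem-entire} applies to $U$. By stationarity, (\ref{tel2}) and (\ref{wick-bound}),
\[
E[\J_0[U_0]]\ge P[\cO]\sum_ja_j-C\mathsf b .
\]
Moreover, $\|(\W_j[U_j])_j\|_*$ is the seminorm of the sequence of shifts of $1_{\cO}$ times (\ref{tel1}). We split the
right-hand side of (\ref{tel1}) as
\[
\sum_{i=1}^L\big(\bar V_i(\xi_i)-\bar V_{i-1}(\xi_{i-1})\big)+\big(\W_L[\bar V_L]-\bar V_L(\xi_L)\big)
-\big(\W_0[\bar V_0]-\bar V_0(\xi_0)\big).
\]
By (\ref{wick-bound}) and Lemma \ref{lem-sum}, the last two terms contribute at most $C\mathsf b$ to the seminorm.

By (\ref{match}), $\bar V_i(\xi_i)=\mathsf T_i\bar V_{i-1}(\xi_i)=\W_{i-1}[\bar V_{i-1}](\Delta_i)$ on $\cO$. So the terms of the first
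sum are martingale differences. For fixed $i$ their shifts are orthogonal. The first sum therefore contributes at most
\[
\sum_{i=1}^L\big\|1_{\cO}(\bar V_i(\xi_i)-\bar V_{i-1}(\xi_{i-1}))\big\|_2\le\big(L\,P[\cO]\,E[\bar V_L(\xi_L)^2|\cO]\big)^{1/2}.
\]
Insert these bounds in Lemma \ref{lem-entire} and divide by $P[\cO]$.
\end{proof}

\subsection{A least favourable cycle}

Fix a small $\eta>0$. Choose $N$ so large that
\[
\cO=\{0^-\ge-N,\ \Delta_{1-N}+\dots+\Delta_0\le N^2\}
\]
has probability at least $1-\eta^2$. Since $\xi_0$ has Gaussian tails on $\cO$, there is $K\ge1$ such that
\[
\varpi=2^{d/2}\exp(\xi_0^\star\Sigma^{-1}\xi_0/K)\qquad\text{satisfies}\qquad E[\varpi|\cO]\le2^{d/2+1}.
\]
Both $N$ and $K$ can be chosen uniformly in $y_0\in\cK$. Let $\varphi$ and $\chi$ be the densities of $N(0,K\Sigma)$ and
$N(0,K\Sigma/2)$. Then $\chi(x-\xi_0)\le\varpi\varphi(x)$ for all $x$. Fix $\theta>0$ such that $\Sigma\ge4\theta\rho^{-2}\Id$.
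Let $L\ge2$ be an integer and $0<\delta\le L^{-4}$.

We now describe one cycle of a sampling rule. It can be run for the diffusion from any starting point $y$. Time is counted
from the start of the cycle, in units of $1/n$, and the position is $\tX=\sqrt n(Y-y)$. Unless we say otherwise, the diffusion
is driven by fresh independent noise.

\begin{description}
\item[Stage $0$.] Wait until time $s_0=K$, and let $\tX_0$ be the position. Draw a sample point $\omega$ of the local scheme
from the law $\varpi P[d\omega|\cO]/E[\varpi|\cO]$. With probability
\[
\frac{\chi(\tX_0-\xi_0)}{2\varpi\varphi(\tX_0)}\le\frac12,
\]
{\it accept} and go to Stage $1$. Otherwise go to the final stage.
\item[Stage $j$, $1\le j\le L$.] Drive the diffusion for a time $\Delta_j(\omega)$ by the increments of $B(\omega)$ on
$[t_{j-1},t_j]$, and then for a time $\delta$ by fresh noise. Let $s_j$ and $\tX_j$ be the resulting time and position. With
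probability $\delta$, go to the final stage without recording. Otherwise record the components in $A_j(\omega)$. After the
record, go to the final stage if $j=L$. If $j<L$, go there with probability $\delta$, and otherwise go to Stage $j+1$.
\item[Final stage.] Suppose that it is entered at time $s$. At each of the times $\lfloor s\rfloor+2,\lfloor s\rfloor+3,\dots$,
with probability $1-e^{-\theta}$, record all components and end the cycle.
\end{description}

The point $\omega$ is disclosed progressively: $\G_0$ at Stage $0$, and $\G_t$ while $B_t$ is being used. Its density is
$\G_0$-measurable. So the concatenated noise is a Wiener process, and the records occur at stopping times.

All the random decisions above are binary. When the parameter is $\sigma_*+\vartheta$, we replace the probability $\pi$ of the
$k$-th decision by
\[
\pi+\pi(1-\pi)\,\vartheta^\star\mathsf h_k .
\]
Here $\mathsf h_k$ is a bounded function of the disclosed part of $\omega$, of the earlier decisions, and of the positions at the
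decision times so far. Only finitely many $\mathsf h_k$ are nonzero. We call $\mathsf h=(\mathsf h_k)$ a {\it perturbation}.

The {\it full data} of the cycle are $\omega$, the decisions and the positions at the decision times. The {\it observed data} $D$
are the records of the cycle. In the rest of this subsection, $\tX$ is a Wiener process with coefficient $b(y_0,\sigma_*+\vartheta)$.
Let $I$ be the Fisher information of $D$ for $\vartheta$, and let $\bar s$ be the mean duration, both at $\vartheta=0$. So $I$ is
the covariance of the conditional expectation of the full score given $D$; differentiability is checked in Section 6.6.

\begin{proposition}\label{prop-lf}
There are $C$, independent of $\eta$, and $L(\eta)$ with the following property. For $L\ge L(\eta)$ and $\delta\le L^{-4}$, there is
a perturbation such that
\[
I/\bar s\le(1+C\eta)\Gamma(y_0)+\eta\Id .
\]
\end{proposition}

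\begin{proof}
{\it Step 1: projection.} The full score is $\mathsf S+\sum_k\mathsf h_k(\mathbf 1_k-\pi_k)$. Here $\mathsf S$ comes from the Gaussian
transitions, and $\mathbf 1_k$ and $\pi_k$ are the outcome and the probability of the $k$-th decision. Project each coordinate of
$E[\mathsf S|D]$ on the closure of the space of variables $E[\sum_k\mathsf h_k(\mathbf 1_k-\pi_k)|D]$. This shows that $I$ can be made
arbitrarily close to the matrix $I_0$ given by
\[
(v^\star I_0v)^{1/2}=\sup_FE[F\,v^\star\mathsf S].
\]
The supremum is over the functions $F$ of $D$ with $E[F^2]\le1$ which are orthogonal to every $\mathsf h_k(\mathbf 1_k-\pi_k)$.

Fix such an $F$, and let $\mathsf M$ be the martingale of its conditional expectations given the past of the cycle. The orthogonality
says that
\begin{equation}\label{nojump}
\mathsf M\text{ does not change when a decision is taken.}
\end{equation}

The probability of acceptance is $\pi_*=1/(2E[\varpi|\cO])\ge2^{-d/2-2}$. Given acceptance, $\omega$ has law $P[\,\cdot\,|\cO]$, and
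$\varepsilon_0=\tX_0-\xi_0$ is independent of $\omega$ with density $\chi$. Let $\varepsilon_j\sim N(0,\delta\Sigma)$ be the increment over
the time inserted at Stage $j$. Then
\begin{equation}\label{garble}
\tX_j=\xi_j+\zeta_j,\qquad\zeta_j=z_1+\dots+z_j+\varepsilon_0+\dots+\varepsilon_j .
\end{equation}
The hidden term $\xi_j$ vanishes in the recorded coordinates. So the list $D_j$ of the records of Stages $1,\dots,j$ is a function of
$(o_1,\dots,o_j)$ and of the independent variables $(\varepsilon_0,\dots,\varepsilon_j)$. We write $E'$ for the expectation under this law
of $(\omega,\varepsilon_0,\dots,\varepsilon_L)$. At $\vartheta=0$, the decisions after Stage $0$ are independent of these variables.

\smallskip
{\it Step 2: the final stage.} Suppose that exactly $j$ records precede the last one, which is made at time $i$ with value $x$. Write
$F=F_j(D_j;i,x)$ in this case. Condition on the past when the final stage is entered just after the $j$-th record, or after rejection
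if $j=0$.

By (\ref{nojump}), the value of $\mathsf M$ at time $i$ is the value which it takes if the cycle ends there. Hence
$(F_j(D_j;i,\tX(i)))_{i\ge\lfloor s_j\rfloor+2}$ is a square integrable martingale of the Wiener process $\tX(\cdot)$. Expand it in the
Hermite polynomials $\sH_{(i-s_j)\Sigma}(x-\tX_j)^p/p!$. These are martingales, and those of different degrees are orthogonal. So the
coefficients $\kappa_p$ do not depend on $i$.

Since $\Sigma\ge4\theta\rho^{-2}\Id$, the part of degree $q$ has second moment at least
\[
\frac{(4\theta\rho^{-2}(i-s_j))^q}{q!}\sum_{|p|=q}\kappa_p^2 .
\]
The length of the final stage is independent of the path and stochastically larger than an exponential variable with rate $\theta$.
So its $q$-th moment is at least $q!\,\theta^{-q}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{fock}
E[F^2|\text{past}]\ge\sum_p4^{|p|}\rho^{-2|p|}\kappa_p^2\ge(3/4)^d\|V_j\|_{\tX_j}^2,
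\qquad V_j(x):=\sum_p\frac{\kappa_p}{p!}(x-\tX_j)^p .
\end{equation}

Thus $V_j$ is entire, and $F_j(D_j;i,\cdot)=\sH_{(i-s_j)\Sigma}V_j$ Lebesgue almost everywhere. It follows that $V_j$ is the convolution of
$F_j(D_j;i,\cdot)$ with $N(0,(i-s_j)\Sigma)$. In particular, $V_j$ is determined by $D_j$.

The branch just considered has probability at least $\pi_*\delta/2$ for $1\le j<L$, and at least $\pi_*(1-\delta)^{2L}$ for $j=L$. At Stage $0$,
rejection is always at least as likely as acceptance. So $E[F^2]\le1$ and (\ref{fock}) give
\begin{equation}\label{vbounds}
E'\big[\|V_0\|_{\tX_0}^2+\|V_L\|_{\tX_L}^2\big]\le C,\qquad E'\big[\|V_j\|_{\tX_j}^2\big]\le\frac C\delta,\qquad
E'\big[V_L(\tX_L)^2\big]\le\frac1{\pi_*(1-\delta)^{2L}} .
\end{equation}

\smallskip
{\it Step 3: matching at the records.} Consider the decision whether to record at Stage $j$. If the record is made, then
$\mathsf M=V_j(\tX_j)$ by Step 2 and (\ref{nojump}). If it is not made, then $F$ is given by the function $F_{j-1}$, because the observer does
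not see that Stage $j$ took place. The law of $D_{j-1}$ on this branch is the same as in Step 2, and the possible ending times are among
those of Step 2. So in this case $\mathsf M=(\sH_{(\Delta_j+\delta)\Sigma}V_{j-1})(\tX_j)$. By (\ref{nojump}), the two values agree almost surely.

Both entire functions are determined by $D_j$. Given $D_j$, the unrecorded coordinates of $\tX_j$ have a density, because of $\varepsilon_j$.
An analytic function which vanishes on a set of positive measure is zero. Hence, almost surely,
\begin{equation}\label{match-real}
V_j(x)=(\sH_{(\Delta_j+\delta)\Sigma}V_{j-1})(x)\quad\text{for all $x$ such that $x^k=\tX_j^k$ for }k\in A_j .
\end{equation}

Now we average out the inserted noise. Let $E^\varepsilon$ be the integral over $(\varepsilon_i)$, and put
\[
\bar V_j(x)=E^\varepsilon[V_j(x+\zeta_j)].
\]
By (\ref{garble}), $\bar V_j$ is determined by $(o_1,\dots,o_j)$, and $\|\bar V_j\|_{\xi_j}\le E^\varepsilon\|V_j\|_{\tX_j}$. By Jensen's inequality,
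(\ref{vbounds}) also holds for $\bar V_j$ and $\xi_j$ under $P[\,\cdot\,|\cO]$.

If $P_jx=x$, then (\ref{match-real}) applies at $x+\zeta_j=x+z_j+\zeta_{j-1}+\varepsilon_j$. Integration over $\varepsilon_j$ cancels the factor
$\sH_{\delta\Sigma}$. We obtain $\bar V_j(x)=\mathsf T_j\bar V_{j-1}(x)$, which is (\ref{match}). Lemma \ref{lem-block} now gives
\begin{equation}\label{asum}
\sum_{j=1}^La_j\le\Big(\frac\gamma\lambda\Big)^{1/2}\Big\{\Big(\frac L{\pi_*P[\cO](1-\delta)^{2L}}\Big)^{1/2}+C\Big\}+C .
\end{equation}

\smallskip
{\it Step 4: the score.} The parts of $v^\star\mathsf S$ which come from Stage $0$ and from the final stage have variance at most $C$. So they
contribute at most $C$ to $E[Fv^\star\mathsf S]$.

The part $\mathsf S_j$ which comes from Stage $j$ is the score of the law $N(x',\delta\Sigma)$ of $\tX_j$. Here $x'=\tX_{j-1}+b\,\mathsf B_j$ and
$\mathsf B_j=B_{t_j}-B_{t_{j-1}}$, and both $b$ and $\Sigma$ depend on the parameter. In $E[F\mathsf S_j]$ we may replace $F$ by the value of $\mathsf M$
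found in Step 3. With $V'=\sH_{\Delta_j\Sigma}V_{j-1}$, Gaussian integration by parts gives
\[
E[F\mathsf S_j]=\pi_*(1-\delta)^{2j-2}E'\Big[\nabla V'(x')\cdot\dot b\,\mathsf B_j+\frac\delta2\,\dot\Sigma:\nabla^2V'(x')\Big].
\]

The gradient and the Hessian of $\sH_{s\Sigma}V_{j-1}$, evaluated at $\tX_{j-1}+b(B_{t_{j-1}+s}-B_{t_{j-1}})$, are martingales for $s\le\Delta_j$. They are
bounded by $C\Upsilon_{j-1}\|V_{j-1}\|_{\tX_{j-1}}$. The bracket of the gradient with $\dot bB$ has trace $\frac12\int\dot\Sigma:\nabla^2\sH_{s\Sigma}V_{j-1}\,ds$,
since $\dot\Sigma=b\dot b^\star+\dot bb^\star$. By optional stopping, and then by (\ref{garble}),
\[
E'[\nabla V'(x')\cdot\dot b\,\mathsf B_j]=\tfrac12E'[\Delta_j\,\dot\Sigma:\nabla^2V'(x')]=a_j .
\]
By (\ref{vbounds}), both $|a_j|$ and $E'|\nabla^2V'(x')|$ are at most $C\delta^{-1/2}$. Hence $|E[F\mathsf S_j]-\pi_*a_j|\le CL\delta^{1/2}$. Since
$\delta\le L^{-4}$, we get
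\[
E[Fv^\star\mathsf S]\le\pi_*\sum_ja_j+C .
\]

Together with (\ref{asum}), this shows that for large $L$,
\[
v^\star I_0v\le(1+C\eta)\gamma\pi_*L/\lambda+C/\eta .
\]
On the other hand, $\bar s\ge\pi_*(1-\delta)^{2L}E[t_L|\cO]\ge(1-C\eta)\pi_*L/\lambda$. The constants do not depend on the unit vector $v$, and the
proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-minimax}}

{\it Step 1: the upper bound.} In a scenario with family $\nu'$, the risk of $\hat\sigma_n^m$ converges to $E[\ell(\Xi_m(Y^*)^{1/2}\cN)]$, with $\Xi_m$
computed from $\nu'$. For fixed $m$, the matrices $\sV_y,\sG_y,\Phi_y$ involve the values of $\nu'_y$ at finitely many local functions. With probability close
to one, $Y^*$ stays in a fixed compact set and the matrix $\int_0^T\Gamma_m(Y_t^*)dt$ of $\nu$ is bounded below by a fixed positive constant. So the limit risk
tends to its value at $\nu$, uniformly in $\nu'\in\cU$, as $\cU$ shrinks. Now let $m\to\infty$ and use Theorem \ref{thm-est}.

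It remains to prove the lower bound for a fixed neighbourhood $\cU$. Let the ball $\cK$ contain the compact set of $\cU$.

\smallskip
{\it Step 2: differentiability.} Fix a cycle of Section 6.5 and a perturbation. Run it for the diffusion
\[
d\tX=\epsilon\mu(y+\epsilon\tX)ds+b(y+\epsilon\tX,\sigma_*+\vartheta)d\tilde W ,
\]
and put $\mathsf z=(y,\epsilon,\vartheta)$. The model (\ref{sde}) corresponds to $\epsilon=n^{-1/2}$, and Section 6.5 to $(y,\epsilon)=(y_0,0)$.

The full data have a density $p_{\mathsf z}$ with respect to a probability measure $\bar P$ which does not depend on $\mathsf z$. Up to a fixed factor, it is the product
of the probabilities of the decisions and of transition densities of $\tX$ over times in $\{K,\delta\}\cup[1,2]$. Each transition starts from a point $x'$. At Stage
$j$, this point is the value of the stochastic flow driven by $B$ from $\tX_{j-1}$. Otherwise it is the previous position.

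We use two standard facts, valid under $[A1]$. First, the transition densities are positive and smooth in $(\mathsf z,x')$. By Malliavin's integration by parts, their
logarithmic derivatives in $(\vartheta,x')$ are conditional expectations of variables bounded in every $L^q$, uniformly in $(\mathsf z,x')$; see \cite{Gob,Nua}. Second, the
flow is smooth in $\mathsf z$ and in its starting point \cite{Kun}. The supremum over $[0,s]$ of its derivative in $\vartheta$ has $q$-th moment at most $C(1+s)^qe^{C\epsilon^2s}$.
By $[A4]$, this derivative has bounded conditional moments of any fixed order at time $\Delta_j$, if $\epsilon$ is small.

The number of transitions has exponential tails. So the score $\mathsf S_{\mathsf z}=\partial_\vartheta\log p_{\mathsf z}$ has a bounded fourth moment for small $(\epsilon,\vartheta)$.
By the theorems of Scheff\'e and Vitali, $\sqrt{p_{\mathsf z}}$ and $\partial_\vartheta\sqrt{p_{\mathsf z}}=\frac12\mathsf S_{\mathsf z}\sqrt{p_{\mathsf z}}$ are continuous in $\mathsf z$ as
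elements of $L^2(\bar P)$.

Let $q_{\mathsf z}=\bar E[p_{\mathsf z}|D]$ and $\mathsf s_{\mathsf z}=E_{\mathsf z}[\mathsf S_{\mathsf z}|D]$. We claim that $\mathsf s_{\mathsf z}\sqrt{q_{\mathsf z}}$ is continuous in $L^2(\bar P)$, and
that for each $v\in\R^{n_1}$,
\begin{equation}\label{dqm}
\epsilon^{-1}\big(\sqrt{q_{(y',\epsilon,\epsilon v)}}-\sqrt{q_{(y',\epsilon,0)}}\big)\to
\tfrac12v^\star\mathsf s_{(y,0,0)}\sqrt{q_{(y,0,0)}}\quad\text{in }L^2(\bar P)\quad\text{as }(y',\epsilon)\to(y,0).
\end{equation}
Let $\mathsf r$ be the same difference quotient for $\sqrt p$. It converges in $L^2$. So the difference quotient of $q$ converges in $L^1$ to $v^\star\mathsf sq$, which gives
convergence in measure in (\ref{dqm}) on $\{q_{(y,0,0)}>0\}$. The square of the left-hand side is at most $\bar E[\mathsf r^2|D]$. This bound converges in $L^1$, and its limit vanishes on
$\{q_{(y,0,0)}=0\}$. This proves (\ref{dqm}). The continuity follows in the same way from $|\mathsf s_{\mathsf z}|^2q_{\mathsf z}\le\bar E[|\mathsf S_{\mathsf z}|^2p_{\mathsf z}|D]$.

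In particular, the information $I(y)$ and the mean duration $\bar s(y)$ at $\mathsf z=(y,0,0)$ are continuous in $y$. When $\epsilon=0$, the last position $\tX_{\rm end}$ has mean zero for every
$\vartheta$, by optional stopping. It is a function of $D$ with bounded moments. Differentiating in $\vartheta$ gives
\begin{equation}\label{orth}
E_{(y,0,0)}[\mathsf s\,\tX_{\rm end}^\star]=0 .
\end{equation}

\smallskip
{\it Step 3: a scenario in $\mathcal S(\cU)$.} Let $f$ run over the constant $1$ and the finitely many local functions which define $\cU$. Let $r$ be large enough for all of them. Call a record
$j$ {\it inner} if $J_r(j)$ lies strictly between the first and the last record of its cycle. Let $\mathcal A_y(f)$ be the expected sum of $f_j$ over the inner records of a cycle, at
$\mathsf z=(y,0,0)$. It is continuous in $y$, by Step 2 and uniform integrability.

Take the cycle built at $y_0$, and let $\delta\to0$ with $L$ fixed. By (\ref{garble}), Lemma \ref{lem-mom} and $P[\cO^c]\le\eta^2$,
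\begin{align*}
\mathcal A_{y_0}(f)&\to\pi_*\sum_jE\big[f_j1_{\{J_r(j)\subset\{2,\dots,L\}\}}\,\big|\,\cO\big]=\pi_*L\big(E[f_0]+O(\eta)\big)+O(1),\\
\bar s(y_0)&\to\pi_*L\big(\lambda^{-1}+O(\eta)\big)+O(K).
\end{align*}
Choose $L$ large, uniformly in $y_0\in\cK$. For each $y_0$, then choose $\delta$ small, and choose the perturbation by Proposition \ref{prop-lf}. By Proposition \ref{prop-info},
$\Gamma(y)\ge\Gamma(y_0)-\eta\Id$ for $y$ near $y_0$. So, for all $y$ in a neighbourhood of $y_0$, we have $\bar s(y)\ge L/C$ and
\begin{equation}\label{good}
|\mathcal A_y(f)/\bar s(y)-\nu_y(f)|\le C\eta,\qquad I(y)/\bar s(y)\le(1+C\eta)\Gamma(y)+C\eta\Id .
\end{equation}

Cover $\cK$ by finitely many of these neighbourhoods. Take a subordinate continuous partition of unity, and extend it to $\R^d$ by composing with the projection on $\cK$. Our sampling rule is
a succession of cycles. At the start of each cycle, the rule chooses one of the finitely many constructions, with probabilities given by the partition of unity at the current value of $Y$. We add
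this choice to $D$. Then $\mathcal A_y$, $I$ and $\bar s$ are replaced by convex combinations, and (\ref{good}) holds for all $y\in\cK$.

For every bounded sequence $v_n$, this rule with $\sigma_n=\sigma_*+v_n/\sqrt n$ satisfies $[B]$, by Step 2. So it defines a scenario, whose family $\nu'$ does not depend on $(v_n)$.

We check that $\nu'\in\cU$. After any record, all components are recorded again either within one such period of the local scheme, or at the end of the final stage. So $[A2]$ holds with
constants which depend on $\eta$ but not on $L$ or $\delta$. For $y\in\cK$, a given record of the stationary sequence is the first or the last of its cycle with probability at most $C/L$. By
Lemma \ref{lem-mom} and the Cauchy--Schwarz inequality, it fails to be inner with probability at most $C_\eta L^{-1/2}$. Applying the inequality again, we find that such records contribute at most
$C_\eta L^{-1/4}$ to $\nu'_y(f)$. With (\ref{good}), this gives $\nu'\in\cU$ if $\eta$ is small and $L$ has been chosen large enough.

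\smallskip
{\it Step 4: the LAMN property.} Give the statistician the data $D$ of all the cycles which start before $T$. They determine the original data. There are at most $nT+1$ such cycles. The starting point
$y_c$ of the $c$-th cycle is known from the earlier cycles. Let $P_{n,v}$ be the law of these data for $\sigma_n=\sigma_*+v/\sqrt n$. Put $\epsilon=n^{-1/2}$, and evaluate
\[
\mathsf s_c=\mathsf s_{(y_c,\epsilon,0)},\qquad\varrho_c=\big(q_{(y_c,\epsilon,\epsilon v)}/q_{(y_c,\epsilon,0)}\big)^{1/2}-1
\]
at the data of the $c$-th cycle. Let $E_c$ denote conditioning on the earlier cycles under $P_{n,0}$.

The $\mathsf s_c$ are martingale differences with bounded fourth moments. The convergence (\ref{dqm}) is locally uniform in $y$, and $\max_c|y_c|$ is tight. Hence
\[
\sum_cE_c\big[(\varrho_c-\tfrac\epsilon2v^\star\mathsf s_c)^2\big]\to^p0,\qquad
\sum_cE_c[\varrho_c]+\frac1{8n}\sum_cv^\star I(y_c)v\to^p0 .
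\]
Expanding $2\log(1+\varrho_c)$ to second order, we obtain
\[
\log\frac{dP_{n,v}}{dP_{n,0}}=v^\star\frac1{\sqrt n}\sum_c\mathsf s_c-\frac1{2n}\sum_cv^\star I(y_c)v+o_p(1).
\]

The centred durations are martingale differences too. So, for a continuous function $g$, the sum of $g(y_c)/n$ over the cycles which start before $t$ equals $\int_0^t(g/\bar s)(Y_s)ds+o_p(1)$, uniformly in $t$.

Disclose each cycle at the moment when it starts. Let $\check Y_t^n$ be the value of $Y$ at the end of the last cycle disclosed by time $t$, and let $\mathcal M_t^n$ be the sum of the disclosed
$\mathsf s_c/\sqrt n$. Up to a locally uniform $o(1/n)$, one cycle contributes the drift $\bar s\mu/n$ and the covariances $\bar s\Sigma/n$ and $I/n$. By (\ref{orth}), the cross covariance is $o(1/n)$.
So Lemma \ref{lem-clt} applies with $\mathsf K=I/\bar s$.

To make the information positive definite, give the statistician also an independent observation with law $N(v,\eta^{-1}\Id)$. The resulting experiments have the LAMN property with information
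\[
\Gamma^\eta=\int_0^T(I/\bar s)(Y_t^*)dt+\eta\Id .
\]

\smallskip
{\it Step 5: conclusion.} The minimax theorem for LAMN experiments (Jeganathan \cite{Jeg}; see also \cite{LY}) states that, for every sequence of estimators,
\[
\lim_{\alpha\to\infty}\liminf_{n\to\infty}\sup_{|v|\le\alpha}E_{n,v}\big[\ell(\sqrt n(T_n-\sigma_*)-v)\big]\ge E\big[\ell((\Gamma^\eta)^{-1/2}\cN)\big].
\]
For each $\alpha$, a sequence of nearly maximizing points $v_n$ gives a scenario in $\mathcal S(\cU)$.

By (\ref{good}), $\Gamma^\eta\le(1+C\eta)\Gamma+C\eta\Id$ on the event that $Y^*$ stays in $\cK$, where $C$ does not depend on $\eta$. On this event, apply Anderson's lemma conditionally on $Y^*$.
Let $\eta\to0$, and then let $\cK$ increase to $\R^d$. The supremum of the limit risk over $\mathcal S(\cU)$ is therefore at least $E[\ell(\Gamma^{-1/2}\cN)]$. \qed

\end{document}
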